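\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\reach}{\rightsquigarrow}

\title{Which Color Changes Make Recoloring Hard?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $R$ whose nodes are colors. Given two proper colorings of a graph
$G$, can one be turned into the other through proper colorings, if each step
changes the color of one vertex along an edge of $R$? Osawa, Suzuki, Ito, and
Zhou determined the complexity of this problem for many $R$, leaving a gap among
the graphs of maximum degree three with at most one cycle in each component. We
close the gap. The problem is polynomial if every component of $R$ is a path, a
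cycle, or the claw $K_{1,3}$, and it is PSPACE-complete for every other $R$.

We then find the same boundary when some color changes are irreversible, so that
$R$ is a digraph. If the underlying graph of some strong component is not a
path, a cycle, or the claw, the problem is PSPACE-complete. Otherwise it is in
NP, and it is polynomial if no arc joins two strong components.
\end{abstract}

\section{Introduction}

A central question in combinatorial reconfiguration is whether one proper
coloring of a graph can be changed into another, one vertex at a time, without
ever giving two neighbors the same color. The answer can be found in polynomial
time for three colors~\cite{CHJ}, whereas the question is PSPACE-complete for
four~\cite{BC}.

In that problem a vertex may jump from any color to any other. This paper
studies the version of Osawa, Suzuki, Ito, and Zhou~\cite{OSIZ17}, in which a
fixed \emph{recolorability graph} $R$ says which changes are allowed. The two
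classical results are the cases $R=K_3$ and $R=K_4$. Many graphs lie between
them. Two small examples are the \emph{paw}, a triangle with one pendant edge,
and the \emph{fork}, obtained by subdividing one edge of the claw $K_{1,3}$. We
show that both are already as hard as $K_4$, and we classify all the others.

\paragraph{Motivation.}
The vertices of $G$ can be viewed as agents moving on a fixed network $R$, with
an edge of $G$ between any two agents that may not occupy the same node. The
agents might be transmitters that can retune only between certain channels, or
vehicles on a system of tracks. Some tracks may be one-way, so it is natural to
let $R$ be directed. The classification tells us on which networks the agents
can be coordinated efficiently, whatever their conflicts are.

\paragraph{Related Work.}
The closest work is that of Osawa et al. They prove PSPACE-completeness when $R$
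has a node of degree at least four or a component with more than one
cycle~\cite{OSIZ17}. They give a linear-time algorithm when $R$ has maximum
degree at most two, and they also treat the claw~\cite{OSIZ18}. To our knowledge,
the general case of maximum degree three with at most one cycle per component has
remained open. It includes the paw and the fork. Fujii, Iwamasa, Kimura, and
Suzuki~\cite{FIKS} study directed constraints, and give linear-time algorithms
for directed cycles and for a class of multitrees.

Several of our tools have earlier sources. Lifting a coloring to integer
heights, and recognizing immobile vertices by tight cycles, goes back to
Cereceda, van den Heuvel, and Johnson~\cite{CHJ}. Replacing color lists by edges
to a clique is standard; see, e.g.,~\cite{Wrochna}. Our passage from a tree to
its line graph is modeled on Minc's derivative of a simplicial
map~\cite{Minc,Skopenkov}. Paths, cycles, and the claw are also the connected
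graphs whose iterated line graphs stay bounded in size~\cite{RW}. The only
nontrivial results that our proofs take from the literature are two statements of
Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{GKMP} about Boolean formulas,
quoted in Section~\ref{hardness}.

\paragraph{Summary of Our Results.}
Call a strongly connected digraph \emph{thin} if its underlying graph is a path
(possibly a single node), a cycle, or the claw. We prove the following (see
Table~\ref{results}).

\begin{enumerate}
\item[(1)] The problem is PSPACE-complete whenever some strong component of $R$
is not thin. This is the main result. Its proof also covers the previously known
hard graphs.
\item[(2)] The problem for a tree is polynomial-time equivalent to the problem
for its line graph.
\item[(3)] The problem is polynomial if all strong components are thin and no arc
joins two of them. For undirected graphs and directed cycles we claim no novelty
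here; we include short proofs because the hardness argument uses the same lemmas.
With~(1), this classifies all undirected graphs and all strongly connected
digraphs.
\item[(4)] For every other digraph with thin strong components, the problem is in
NP.
\item[(5)] Shortest recoloring sequences have polynomial length if all strong
components are thin, and can have length $2^{\Omega(\sqrt n)}$ otherwise.
\end{enumerate}

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\bf Constraint $R$ & \bf Earlier work & \bf This paper\\
\hline
Path, cycle, or claw & P \cite{OSIZ18} & P\\
Connected, with degree $\ge4$ or $\ge2$ cycles & PSPACE-complete \cite{OSIZ17}
  & PSPACE-complete\\
Any other connected graph & Open & PSPACE-complete\\
\hline
Thin digraph & P for directed cycles \cite{FIKS} & P\\
All strong components thin & P for some multitrees \cite{FIKS} & In NP\\
Some strong component not thin & Open in general & PSPACE-complete\\
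\hline
\end{tabular}
\caption{Complexity of recoloring for undirected (top) and directed (bottom)
constraints.}
\label{results}
\end{table}

\section{Definitions}

Throughout, $R$ is a fixed finite digraph without loops, and its nodes are called
\emph{colors}. An arc is \emph{one-way} if its reverse is not an arc. We regard
an undirected graph as a digraph with no one-way arcs. The \emph{underlying
graph} of $R$ joins two colors if there is an arc between them in either
direction.

The input graph $G$ is finite, simple, and undirected, and has $n$ vertices. A
\emph{coloring} is a map $V(G)\to V(R)$ that gives adjacent vertices different
colors. A \emph{step} turns one coloring into another by changing the color of a
single vertex from $a$ to $b$, where $a\to b$ is an arc of $R$. We write
$\alpha\reach\beta$ if a sequence of steps leads from $\alpha$ to $\beta$.

\begin{description}
\item[Problem:] \textbf{$R$-Recoloring}\\
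Given a graph $G$ and colorings $\alpha$ and $\beta$, is $\alpha\reach\beta$?
\end{description}

The steps can be guessed one at a time, so the problem is in PSPACE by Savitch's
theorem. In the \emph{list version}, each vertex $v$ comes with a set
$\Lambda(v)$ of colors, and every coloring is required to give $v$ a color from
$\Lambda(v)$.

\begin{lemma}\label{lists}
The list version reduces to $R$-Recoloring by adding $|V(R)|$ vertices, without
changing the lengths of recoloring sequences. In particular, $R'$-Recoloring
reduces to $R$-Recoloring for every induced subdigraph $R'$ of $R$.
\end{lemma}

\begin{proof}
Add a clique with one vertex of each color. No vertex of this clique can ever be
recolored. Join each original vertex $v$ to the clique vertices whose colors are
not in $\Lambda(v)$.
\end{proof}

Suppose that $R$ is strongly connected. If its underlying graph is a tree, then
it has no one-way arcs. If its underlying graph is a cycle, then all one-way arcs
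point the same way around it: two opposite ones would cut the cycle into two
parts, one of which cannot be left. In the latter case we can number the colors
by $\Z_k$, $k\ge3$, so that every $i\to i+1$ is an arc.

\section{Cycles and Paths}\label{cycles}

In this section the colors are $\Z_k$ with $k\ge3$, every $i\to i+1$ is an arc,
and all other arcs have the form $i+1\to i$. A step from $i$ to $i+1$ is
\emph{forward}.

A \emph{frame} of $G$ assigns to each edge $uv$ a constraint
\[
  o+1\ \le\ x_v-x_u\ \le\ o+k-1, \qquad\text{where } o\in k\Z .
\]
We call $[o+1,o+k-1]$ the \emph{window} of the edge from $u$ to $v$. Exchanging
$u$ and $v$ gives a constraint of the same form. A \emph{solution} is an integer
vector $x$ satisfying all the constraints. A \emph{strict solution} is a real
vector satisfying all of them with strict inequalities, and a frame is
\emph{loose} if it has one. We use four immediate facts.
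\begin{enumerate}
\item[(F1)] A solution, taken modulo $k$, is a coloring. Every integer lift of a
coloring is a solution of exactly one frame.
\item[(F2)] A step lifts to a change of one coordinate by $\pm1$. The new vector
solves the same frame, because no difference along an edge becomes a multiple of
$k$.
\item[(F3)] If $G$ is connected, two solutions of one frame that give the same
coloring differ by a constant. Indeed, a window contains at most one integer from
each residue class.
\item[(F4)] Rounding down a strict solution gives a solution. Solutions are
closed under adding an integer constant and under coordinatewise minimum and
maximum.
\end{enumerate}

First we show that one-way arcs are no obstacle in a loose frame.

\begin{lemma}\label{loose}
If $x$ and $y$ are solutions of a loose frame, then $x\bmod k$ can be recolored
to $y\bmod k$ by $O(n^2)$ forward steps.
\end{lemma}

\begin{proof}
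Let $\phi$ be a strict solution. On each component of $G$, add a multiple of $k$
to $y$ so that $0\le\min_v(y_v-x_v)<k$. Since $y-x$ varies by less than $k$ along
an edge, $0\le y_v-x_v\le kn$ for all $v$.

As long as $x\ne y$, choose among the vertices with $x_v<y_v$ one that minimizes
$x_v-\phi_v$, and increase $x_v$ by $1$. This could only violate a constraint
$x_u-x_v\ge c$ that holds with equality. But then $y_u\ge y_v+c>x_u$, and
$\phi_u-\phi_v>c$ gives $x_u-\phi_u<x_v-\phi_v$, contradicting the choice of $v$.
\end{proof}

For other frames, a greedy procedure suffices.

\begin{lemma}\label{greedy}
Suppose that solutions $x$ and $y$ of a frame are joined by a sequence of
solutions, each differing from the last by $\pm1$ in one coordinate. Let
$h=\max(x,y)$. Starting from either $x$ or $y$, repeatedly increase by $1$ any
coordinate that is below $h$ and whose increase leaves a solution. This process
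ends at $h$.
\end{lemma}

\begin{proof}
By symmetry we may start from $x$. Let $x=x^0,\dots,x^\ell=y$ be the sequence,
and put $z^j=\min(h,\max(x^0,\dots,x^j))$. These solutions rise from $x$ to $h$,
by at most one unit in one coordinate at a time. Let $g\ne h$ be a solution with
$x\le g\le h$. The first of the solutions $\max(g,z^j)$ that differs from $g$ is
a permitted increase of $g$.
\end{proof}

\begin{theorem}\label{cycle-alg}
Let $R$ be strongly connected, with a path or a cycle as its underlying graph.
Then $R$-Recoloring is solvable in polynomial time, and $O(n^2)$ steps suffice
whenever $\alpha\reach\beta$.
\end{theorem}

\begin{proof}
A path is an induced subgraph of an undirected cycle, so by Lemma~\ref{lists} we
need only consider cycles. We may assume that $G$ is connected. Lift $\alpha$ to
a solution $x$ of a frame. By (F2), a recoloring sequence ends at a solution $y$
of this frame with $y\equiv\beta\pmod k$. By (F3), such a $y$ is unique up to a
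constant multiple of $k$. We compute it along a spanning tree, and reject if it
does not exist.

Draw an arrow $u\to v$ when $uv$ is an edge and $x_v-x_u$ is the lower end of its
window. Suppose first that the arrows contain no directed cycle. Add $j/(n+1)$ to
the coordinate of the $j$th vertex in a topological order. The result is a strict
solution, so Lemma~\ref{loose} gives $\alpha\reach\beta$.

Otherwise, the lower bounds around a directed cycle sum to zero. They therefore
hold with equality in every solution, and no vertex $v$ of the cycle can ever
move. The requirement $y_v=x_v$ now determines $y$. Run the process of
Lemma~\ref{greedy} from both ends, and reject if it fails. If it succeeds, we
have a sequence from $x$ through $h$ to $y$ in which each coordinate is monotone.
Every sequence from $x$ to $y$ must make all the color changes that this one
makes. So we accept precisely if these changes are arcs of $R$. Since $y-x$
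vanishes at $v$, the sequence has $O(n^2)$ steps.
\end{proof}

\section{Trees and Their Line Graphs}\label{trees}

Now let the constraint be an undirected tree $T$ with at least one edge. Its
\emph{line graph} $L(T)$ has the edges of $T$ as nodes, with two of them adjacent
when they share an endpoint. We will show that $T$ and $L(T)$ give the same
problem, although $G$ is arbitrary.

We work with lists $\Lambda(v)\subseteq V(T)$. The corresponding list for $L(T)$
consists of the edges with both endpoints in $\Lambda(v)$. A $T$-coloring $f$
\emph{refines} an $L(T)$-coloring $e$ if $f(v)$ is an endpoint of $e(v)$ for
every $v$. For a node $r$ of $T$, let $e_r(v)$ be the endpoint of $e(v)$ that is
farther from $r$. Different edges have different far endpoints, so $e_r$ is a
coloring. It refines $e$ and does not use the color $r$.

\begin{lemma}\label{refinements}
Any two refinements of $e$ are joined by at most $2n$ steps in $T$.
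\end{lemma}

\begin{proof}
Root $T$ at $r$. We take a refinement to $e_r$ by moving each vertex $v$ to
$e_r(v)$, if it is not already there, in order of decreasing depth of $e_r(v)$.
Suppose that a neighbor $u$ has the color $c=e_r(v)$ when it is the turn of $v$.
Then $c\in e(u)\ne e(v)$, so $c$ is the near endpoint of $e(u)$. Hence $u$ was
processed earlier and has left $c$, a contradiction.
\end{proof}

\begin{lemma}\label{common}
If $f$ refines both $e$ and $e'$, then $e$ and $e'$ are joined by at most $n$
steps in $L(T)$.
\end{lemma}

\begin{proof}
The edges $e(v)$ and $e'(v)$ share $f(v)$, so they are equal or adjacent. Say that
$v$ \emph{waits for} a neighbor $u$ if $e'(v)=e(u)$. In that case
$e(u)=\{f(v),f(u)\}$.

Suppose that $v_1,\dots,v_p$ is a cycle in which each vertex waits for the next.
Then $f(v_1),\dots,f(v_p),f(v_1)$ is a closed walk in $T$ along the edges
$e(v_2),\dots,e(v_p),e(v_1)$. Consecutive edges differ because $e$ is a coloring.
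A tree has no such walk. We can therefore change each vertex directly from $e(v)$
to $e'(v)$, in an order that puts it after all the vertices it waits for.
\end{proof}

\begin{lemma}\label{line}
Let $f$ refine $e$ and let $f'$ refine $e'$. Then $f\reach f'$ in $T$ if and only
if $e\reach e'$ in $L(T)$. A sequence of $\ell$ steps in $T$ yields at most
$\ell+n$ steps in $L(T)$, and a sequence of $\ell$ steps in $L(T)$ yields at most
$2n(\ell+1)$ steps in $T$.
\end{lemma}

\begin{proof}
Consider a step in $L(T)$ that changes $e(v)$ to another edge, and let $r$ be the
common endpoint. Giving $v$ the color $r$ and every other vertex $u$ the color
$e_r(u)$ refines the colorings both before and after the step. So
Lemma~\ref{refinements} converts a sequence in $L(T)$ to one in $T$.

Conversely, consider a step in $T$ that recolors $v$ from $a$ to $b$, starting
from a refinement $f$ of $e$. Replace $e(v)$ by $\{a,b\}$. Every neighbor $u$ has
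$f(u)\in e(u)$ and $f(u)\notin\{a,b\}$, so $e(u)\ne\{a,b\}$. As $a\in e(v)$, the
replacement is either trivial or a step in $L(T)$, and the new $T$-coloring
refines the new $L(T)$-coloring. Following the whole sequence in this way, we
reach a coloring that $f'$ refines. Lemma~\ref{common} takes it to $e'$.
\end{proof}

Not every $T$-coloring refines an $L(T)$-coloring, but the obstruction is easy to
remove. Call a vertex \emph{frozen} in $\alpha$ if it has the same color in every
coloring reachable from $\alpha$.

\begin{lemma}\label{frozen}
Let $\alpha$ be a $T$-coloring, without lists. We can compute its set $F$ of
frozen vertices in polynomial time. If each $v\notin F$ is given the list of
colors not used on its neighbors in $F$, we can also compute an $L(T)$-coloring
of $G-F$ that is refined by the restriction of $\alpha$.
\end{lemma}

\begin{proof}
Repeat the following for as long as possible. Find an unmarked vertex $v$ and a
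$T$-neighbor $c$ of $\alpha(v)$ that is not the color of any unmarked neighbor of
$v$. Mark $v$ and set $e(v)=\{\alpha(v),c\}$. Let $F$ be the set left unmarked.
No vertex of $F$ can be the first vertex of $F$ to move, so all of them are
frozen.

The edges $e(v)$ respect the stated lists. If $u$ was marked before its neighbor
$v$, then $\alpha(v)$ lies in $e(v)$ but not in $e(u)$. Thus $e$ is a coloring of
$G-F$. By Lemma~\ref{refinements}, every $e_r$ is reachable from $\alpha$. Taking
$r=\alpha(v)$ shows that a marked vertex $v$ is not frozen.
\end{proof}

These lemmas together give the equivalence.

\begin{theorem}\label{tree-equiv}
For every tree $T$ with at least one edge, $T$-Recoloring and $L(T)$-Recoloring
reduce to each other in polynomial time.
\end{theorem}

\begin{proof}
Given $L(T)$-colorings $e$ and $e'$, pass to $e_r$ and $e'_r$ and apply
Lemma~\ref{line}. Given $T$-colorings $\alpha$ and $\beta$, compute their frozen
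sets. Steps are reversible, so the answer is no unless the sets coincide and
$\alpha$ and $\beta$ agree on them. If they do, Lemmas~\ref{frozen}
and~\ref{line} produce an equivalent list instance for $L(T)$, and
Lemma~\ref{lists} removes the lists.
\end{proof}

The line graph of the claw is a triangle, so Theorem~\ref{cycle-alg} and the
length bound in Lemma~\ref{line} yield the last positive case.

\begin{corollary}\label{thin}
If $R$ is thin, then $R$-Recoloring is solvable in polynomial time, and $O(n^3)$
steps suffice whenever $\alpha\reach\beta$.
\end{corollary}

\section{Hardness of a Cycle with an Ear}\label{hardness}

In this section $R$ contains a directed cycle $C=0\to1\to\dots\to k-1\to0$, with
$k\ge3$, that is \emph{chordless}: no arc joins two nonconsecutive colors of $C$.
It also contains an \emph{ear}
\[
  s\to d_1\to\dots\to d_m\to t, \qquad m\ge1,
\]
where $s,t\in C$ may coincide and $d_1,\dots,d_m$ are distinct colors outside
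$C$. We make no assumption about the other arcs. For the paw, $C$ is the triangle
and the ear goes out and back along the pendant edge.

Most vertices of our construction are confined to $C$, where they obey the
difference constraints of a frame. A few vertices, called \emph{pawls}, may leave
$C$ for the ear. While a pawl is on $C$, it enforces one additional inequality.
The ear cannot hold a clique of $m+1$ pawls, so such a clique enforces a
disjunction of inequalities.

\subsection{The Formula}

Two satisfying assignments of a formula are \emph{connected} if one can be changed
into the other by flipping one variable at a time, keeping the formula satisfied.
We use two results of Gopalan et al.~\cite{GKMP}.
\begin{enumerate}
\item[(G1)] It is PSPACE-complete to decide whether two given satisfying
assignments of a 3-CNF formula are connected.
\item[(G2)] For even $r$, there is a 3-CNF formula with $r$ variables and
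$O(r^2)$ clauses that has two connected satisfying assignments at flip distance
at least $2^{r/2}$.
\end{enumerate}

We first put the formula in a convenient form, using auxiliary variables in the
manner of~\cite{GKMP}. Discard tautological clauses and unused variables, and
repeat literals so that each clause has three. Replace each clause
$\ell_1\vee\ell_2\vee\ell_3$ by
\begin{equation}\label{split}
  (\neg p\vee\ell_1)\ \wedge\ (q\vee\ell_2)\ \wedge\
  \bigl((q\Rightarrow p)\vee\ell_3\bigr),
\end{equation}
where $p$ and $q$ are new variables. Call the result $\psi$, and call the new
variables $q$ \emph{special}. An \emph{atom} is a literal or one of the
implications $q\Rightarrow p$. Each clause of $\psi$ is a disjunction of two atoms
on disjoint variables, and every variable occurs in an atom that is a literal.
Extend a satisfying assignment of the original formula by $p=\ell_1$ and
$q=\neg\ell_2$. The extension satisfies $\psi$.

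\begin{lemma}\label{formula}
Two satisfying assignments of the original formula are connected if and only if
their extensions are connected for $\psi$. Passing to the extensions does not
decrease the flip distance.
\end{lemma}

\begin{proof}
Since \eqref{split} implies the original clause, a flip sequence for $\psi$
restricts to one for the original formula. Conversely, consider one flip between
satisfying assignments of the original formula. Each clause is not a tautology,
so it has a literal that is true both before and after the flip. Set $p$ false
unless $\ell_1$ is such a literal, and set $q$ true unless $\ell_2$ is such a
literal. These changes keep \eqref{split} true, and it stays true during the
flip. Afterward, make the corresponding changes in reverse to reach the extension
of the new assignment.
\end{proof}

\subsection{The Construction}

We build a list instance, starting with a \emph{base graph} and a frame on it. All
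base vertices have the list $C$. There is a reference vertex $z$, and a vertex $a$
for each variable $a$ of $\psi$. An assignment $\tau$, with values in $\{0,1\}$,
is represented by
\begin{equation}\label{encode}
  x_z=0,\qquad x_a=12k\,\tau(a).
\end{equation}
To each atom we associate a triple $(u,v,c)$, standing for the inequality
$x_v-x_u\ge c$:
\[
  a:\ (z,a,12k),\qquad \neg a:\ (a,z,0),\qquad q\Rightarrow p:\ (q,p,0).
\]
Under \eqref{encode}, the quantity $x_v-x_u-c$ is $0$ or $12k$ if the atom is
true, and $-12k$ if it is false.

A \emph{segment} is a path of $k-1$ edges. Its first $k-2$ edges have the window
$[1,k-1]$, and its last edge has the window $[1-k,-1]$. In a solution, the rise of
$x$ along a segment is at least $-1$. Any real rise in $(-1,1)$ can be achieved
strictly, because the upper bounds sum to $(k-2)(k-1)-1\ge1$.

Let $N=16k$. For $b\in k\Z$, a \emph{$b$-cord} from $u$ to $v$ is a path of $N$
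consecutive segments, with the window of its very last edge shifted by $b+N$. The
$N+1$ endpoints of the segments are its \emph{joints}. Thus:
\begin{enumerate}
\item[(C1)] every solution has $x_v-x_u\ge b$;
\item[(C2)] any real values with $b<x_v-x_u<b+2N$ extend to a strict solution on
the cord.
\end{enumerate}

The \emph{gadget} for an atom $(u,v,c)$ has two new vertices $g$ and $h$ and three
cords, whose inner vertices are also new:
\begin{itemize}
\item a $(-k)$-cord from $u$ to $g$;
\item a $(-N)$-cord from $g$ to $h$, called the \emph{rack};
\item a $(c-2k)$-cord from $h$ to $v$.
\end{itemize}
These cords belong to the base graph. Note that no window of the rack is shifted.
The gadget also has a pawl $w$, which is adjacent to all joints of the rack and
has the list $C\cup\{d_1,\dots,d_m\}$. The pawl is \emph{engaged} when its color
is in $C$.

For each clause of $\psi$, take one gadget for its first atom, with pawl $w_0$,
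and $m$ gadgets for its second atom, with pawls $w_1,\dots,w_m$. Make
$w_0,\dots,w_m$ a clique. This completes the graph. Its size is linear in that of
$\psi$. The base graph is connected, because each variable occurs in a literal and
is therefore joined to $z$.

\begin{lemma}\label{ratchet}
Consider a coloring whose restriction to the base graph lifts to a solution $x$
of the base frame. If the pawl of a gadget $(u,v,c)$ is engaged, then
$x_v-x_u\ge c-4k+2$.
\end{lemma}

\begin{proof}
The values of $x$ at the joints of the rack avoid the residue class of the pawl's
color. From one joint to the next, $x$ drops by at most $1$, so it cannot pass
downward through that class. The nearest member of the class below $x_g$ is at
least $x_g-(k-1)$. Hence $x_h-x_g\ge-(k-2)$. By (C1), $x_g-x_u\ge-k$ and
$x_v-x_h\ge c-2k$. Add the three inequalities.
\end{proof}

\begin{lemma}\label{slack}
Fix the values \eqref{encode} for an assignment $\tau$. They extend to a strict
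solution on the cords of any gadget $(u,v,c)$. If its atom is true, then for
either choice of $\sigma\in\{0,k/2\}$ there is such an extension in which all
joints of the rack have the value $x_u+\sigma$.
\end{lemma}

\begin{proof}
Suppose that the atom is true. Give each segment of the rack the rise $0$, at the
level $x_u+\sigma$. The first cord then rises by $\sigma$, and the last by an
amount in $[c-k/2,\,c+12k]$. If the atom is false, let the three cords rise by
$0$, $-12k$, and $c$. In each case (C2) applies, since $N=16k$.
\end{proof}

A \emph{plan} selects, for each clause, an index $i$ modulo $m+1$. It declares that
$w_i$ is engaged and that $w_{i+1},\dots,w_{i+m}$ have the colors $d_m,\dots,d_1$,
in this order. The \emph{frame of the plan} extends the base frame to the engaged
pawls, by giving every edge from a joint to such a pawl the window $[1,k-1]$. It
is a frame of the subgraph induced by the vertices with colors in $C$.

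A plan \emph{fits} $\tau$ if the atoms of its engaged pawls are true under $\tau$.
In that case its frame is loose. Indeed, apply Lemma~\ref{slack} with $\sigma=0$,
put each engaged pawl at $x_u+k/2$, and note that $1<k/2<k-1$. Rounding down this
strict solution and reducing modulo $k$ gives a coloring, which we denote by
$\gamma(\tau,P)$ for the plan $P$.

Given satisfying assignments $\tau_0$ and $\tau_1$ of $\psi$, choose plans $P_0$
and $P_1$ that fit them. Our instance has $\alpha=\gamma(\tau_0,P_0)$ and
$\beta=\gamma(\tau_1,P_1)$. It can be computed in polynomial time.

\subsection{Correctness}

We begin by showing how one pawl takes over from another.

\begin{lemma}\label{handover}
Let $P'$ be obtained from the plan $P$ by increasing the index of one clause from
$i$ to $i+1$. If both plans fit $\tau$, then $\gamma(\tau,P)\reach\gamma(\tau,P')$.
\end{lemma}

\begin{proof}
We extend the frame of $P$ to include $w_{i+1}$ as well. Use Lemma~\ref{slack}
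with $\sigma=k/2$ in the gadget of $w_{i+1}$, and with $\sigma=0$ in the gadgets
engaged in $P$. Put each of these pawls $k/2$ above its rack, and give the edges
from the joints to $w_{i+1}$ the window $[1,k-1]$. All values in \eqref{encode}
are multiples of $k$, so the values of $w_i$ and $w_{i+1}$ differ by $k/2$ modulo
$k$. Give the edge between them the window containing this difference. The
resulting frame $\Phi$ is loose, and it contains the frames of both $P$ and $P'$.

By (F4), $\Phi$ has a solution $y$ with $y_{w_{i+1}}\equiv t$ and a solution $y'$
with $y'_{w_i}\equiv s$, modulo $k$. We proceed in four stages.
\begin{enumerate}
\item Apply Lemma~\ref{loose} to the frame of $P$, to bring all vertices on $C$
to the colors given by $y$.
\item Recolor $w_{i+1}$ from $d_m$ to $t$, which is legal because $y$ solves
$\Phi$. Then advance $w_{i+2},\dots,w_{i+m}$, in this order, by one place along
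the ear. No pawl of this clause now has the color $d_1$.
\item Apply Lemma~\ref{loose} to $\Phi$ to reach the colors given by $y'$, and
recolor $w_i$ from $s$ to $d_1$.
\item Apply Lemma~\ref{loose} to the frame of $P'$ to reach $\gamma(\tau,P')$.
\end{enumerate}
Pawls on the ear do not interfere with steps on $C$. Every step used is a forward
step on $C$ or follows an arc of the ear.
\end{proof}

\begin{lemma}\label{complete}
If $\tau_0$ and $\tau_1$ are connected, then $\alpha\reach\beta$.
\end{lemma}

\begin{proof}
First, $\gamma(\tau,P)\reach\gamma(\tau,P')$ for any two plans that fit $\tau$. To
see this, treat the clauses one at a time. If both atoms of a clause are true,
every index is allowed. If only the first is true, the index is $0$ in both plans.
If only the second is true, both indices lie in $\{1,\dots,m\}$. To avoid having
to pass through $0$ in this last case, we restrict ourselves from now on to plans
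whose indices are all $0$ or $1$, and we choose $P_0$ and $P_1$ of this kind. For
such plans, an index needs to change only when both atoms are true, and repeated
use of Lemma~\ref{handover} makes the change. We use the claim only for these
plans.

Now consider a flip from $\tau$ to $\tau'$, both satisfying $\psi$. The two atoms
of a clause have disjoint variables, so at most one of them changes its truth
value. Hence one of them is true under both $\tau$ and $\tau'$. Thus some plan
$P$, with indices $0$ and $1$, fits both assignments. Switch to this plan. The
colorings $\gamma(\tau,P)$ and $\gamma(\tau',P)$ come from solutions of the same
loose frame, so Lemma~\ref{loose} leads from the first to the second. After the
last flip, switch to $P_1$.
\end{proof}

\begin{lemma}\label{sound}
If $\alpha\reach\beta$ in $\ell$ steps, then $\tau_0$ and $\tau_1$ are connected
by at most $\ell\nu$ flips, where $\nu$ is the number of variables of $\psi$.
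\end{lemma}

\begin{proof}
Base vertices stay on the chordless cycle $C$. By (F2), the recoloring sequence
lifts to a sequence of solutions $x$ of the base frame, beginning with the one
that defines $\alpha$. Put $\delta_a=x_a-x_z$ for each variable $a$, and
$\delta_z=0$. At the start, $\delta_a=12k\,\tau_0(a)$. At the end,
$\delta_a=12k\,\tau_1(a)$ by (F3), since the base graph is connected.

The $m+1$ pawls of a clause always have different colors, and only $m$ of their
colors lie outside $C$. So at least one of them is engaged. By
Lemma~\ref{ratchet}, at all times each clause has an atom $(u,v,c)$ with
$\delta_v-\delta_u\ge c-4k+2$.

A step changes at most one coordinate of $\delta$, unless it moves $z$. In that
case all the $\delta_a$ change by the same amount $\pm1$, and we insert
intermediate vectors that make these changes one at a time. In an intermediate
vector, each difference is within $1$ of its value before the step. We obtain a
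sequence of vectors, with at most $\ell\nu$ single-coordinate changes, such that
in every vector each clause has an atom with
\begin{equation}\label{margin}
  \delta_v-\delta_u>c-4k .
\end{equation}

Round each vector to an assignment as follows. A special variable $q$ is true when
$\delta_q>8k$, and any other variable $a$ is true when $\delta_a>4k$. We check that
\eqref{margin} makes its atom true.
\begin{itemize}
\item For the atom $a$, it says $\delta_a>8k$, so $a$ is true.
\item For the atom $\neg a$, it says $\delta_a<4k$, so $a$ is false.
\item For the atom $q\Rightarrow p$, it says $\delta_p>\delta_q-4k$. If $q$ is
true, then $\delta_p>4k$, and $p$ is true because it is not special.
\end{itemize}
All the rounded assignments therefore satisfy $\psi$. They lead from $\tau_0$ to
$\tau_1$, and consecutive ones differ in at most one variable.
\end{proof}

From (G1) and Lemmas~\ref{lists}, \ref{formula}, \ref{complete}, and~\ref{sound},
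we obtain the following.

\begin{theorem}\label{ear}
If $R$ contains a chordless directed cycle of length at least three and an ear,
then $R$-Recoloring is PSPACE-complete.
\end{theorem}

\section{Arbitrary Constraints}

It remains to find one of the preceding structures in a general digraph.

\begin{lemma}\label{structure}
A strongly connected digraph $S$ that is not thin either contains a chordless
directed cycle of length at least three and an ear, or is an undirected tree whose
line graph contains such a cycle and an ear.
\end{lemma}

\begin{proof}
Suppose that $S$ has a one-way arc. Let $C$ be a shortest directed cycle that
contains a one-way arc; it has length at least three. Suppose that $a\to b$ is an
arc between nonconsecutive nodes of $C$. Together with the part of $C$ from $b$ to
$a$, it forms a shorter directed cycle, which therefore has no one-way arc. Then
$b\to a$ is an arc, and the part of $C$ from $a$ to $b$ has a one-way arc. These
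form a shorter directed cycle with a one-way arc, a contradiction. So $C$ is
chordless. If $S$ is undirected and is not a tree, let $C$ be a shortest cycle,
traversed in either direction. It too is chordless.

In both cases $S$ has a node outside $C$, because $S$ is not thin. By strong
connectivity, some arc $s\to d_1$ leaves $C$. This arc and a shortest directed
path from $d_1$ back to $C$ form an ear.

Finally, let $S$ be an undirected tree other than a path or the claw. It has a
node of degree at least three, and it has at least four edges. So $L(S)$ is
connected and contains a triangle and a further node. The previous paragraph gives
an ear.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a fixed digraph.
\begin{enumerate}
\item If some strong component of $R$ is not thin, then $R$-Recoloring is
PSPACE-complete.
\item If all strong components are thin and no arc joins two of them, then
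$R$-Recoloring is solvable in polynomial time.
\item If all strong components are thin, then $R$-Recoloring is in NP.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $S$ be a strong component that is not thin. By Lemma~\ref{structure}
and Theorems~\ref{ear} and~\ref{tree-equiv}, $S$-Recoloring is PSPACE-hard. It
reduces to $R$-Recoloring by Lemma~\ref{lists}.

For (2), the color of a vertex never leaves its component of $R$, and vertices
with colors in different components never conflict. Reject if $\alpha(v)$ and
$\beta(v)$ lie in different components for some $v$. Otherwise apply
Corollary~\ref{thin} to each component separately.

For (3), a vertex that leaves a strong component never returns to it. A sequence
thus has fewer than $n|V(R)|$ steps along arcs between strong components. Guess
these steps and the colorings on either side of them. Each stretch in between can
be verified by the algorithm of (2), applied to $R$ with those arcs deleted.
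\end{proof}

For undirected constraints, the theorem reads as follows.

\begin{corollary}
For an undirected graph $R$, the problem $R$-Recoloring is solvable in polynomial
time if every component of $R$ is a path, a cycle, or the claw, and is
PSPACE-complete otherwise.
\end{corollary}

The same boundary governs the lengths of sequences, without any complexity
assumption.

\begin{corollary}
If all strong components of $R$ are thin, then $O(n^4)$ steps suffice whenever
$\alpha\reach\beta$. Otherwise, for infinitely many $n$, there are instances with
$\alpha\reach\beta$ that require $2^{\Omega(\sqrt n)}$ steps.
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{main}(3) there are $O(n)$ stretches, and by
Corollary~\ref{thin} each can be replaced by one with $O(n^3)$ steps. For the lower
bound, apply the construction of Section~\ref{hardness} to the formulas of (G2).
It has $n=O(r^2)$ vertices, and by Lemmas~\ref{formula} and~\ref{sound} it
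requires $\Omega(2^{r/2}/r^2)$ steps. Passing from a line graph to its tree loses
at most $n$ steps by Lemma~\ref{line}, and Lemma~\ref{lists} loses none.
\end{proof}

\section{Conclusion}

For undirected and for strongly connected constraints, recoloring is easy on
paths, cycles, and the claw, and PSPACE-complete everywhere else. A cycle becomes
hard as soon as a vertex can step off it and return. A tree behaves like its line
graph, which explains why the claw is the one branching tree that stays easy.

Our classification of general digraphs separates membership in NP from
PSPACE-completeness, but it does not say which of the cases in NP are polynomial.
We leave this question open, even for acyclic digraphs. It would also be
interesting to restrict the input graph. Our reduction uses a reference vertex of
high degree and does not preserve planarity. Do the paw and the fork remain hard
on planar graphs of maximum degree three?

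\end{document}
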